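\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Sharp Constants for Products and Polarization\\
of Polynomials on Real Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We find the best exponential constant in the
factor problem for homogeneous polynomials on real normed spaces. The
inequality proved by Ben\'{\i}tez, Sarantopoulos and Tonge for complex
spaces holds in every real space after multiplication by $(4/\pi)^n$,
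where $n$ is the degree of the product, and $4/\pi$ cannot be lowered.
Complexification had given the factor $2^{n-1}$. We also find the best
constants for real $L_p$ spaces, $1\le p\le 2$, and for arbitrary
polynomials on convex sets.

The same number $4/\pi$ turns out to be the supremum of the
polarization constants of finite-dimensional real spaces, and we
compute the polarization constant of real $\ell_1^d$ for every $d$. The
proofs carry the farthest-point method of Boyd, Pritsker and Saff over
to several variables.

\section{Polynomials on real and complex normed spaces} \label{sec1}

Let $X$ be a normed space. For a continuous homogeneous polynomial $P$
on $X$, put $\|P\|:=\sup_{\|x\|\le1}|P(x)|$. If $P_1,\ldots,P_m$ have
degrees $k_1,\ldots,k_m\ge1$, then obviously
\[
\|P_1\cdots P_m\|\le \|P_1\|\cdots\|P_m\|.
\]
The {\em factor problem} asks for the opposite inequality, with a
constant that depends on the degrees but not on the dimension of $X$.
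Throughout the paper we write
\[
n:=k_1+\cdots+k_m,\qquad
H:=\frac{n^n}{k_1^{k_1}\cdots k_m^{k_m}} .
\]
Note that $H\le m^n$, with equality when the degrees are equal.

For complex scalars the problem has been solved in the main classes of
spaces. Ben\'{\i}tez, Sarantopoulos and Tonge \cite{BST} treated
general spaces, Pinasco \cite{Pi} treated Hilbert spaces, and Carando,
Pinasco and Rodr\'{\i}guez \cite{CPR1} treated $L_p$.

\begin{theorem} \label{thm1.1} \textup{\cite{BST,Pi,CPR1}}
In every complex Banach space,
\begin{equation} \label{1.1}
\prod_{j=1}^m\|P_j\|\le H\,\Big\|\prod_{j=1}^m P_j\Big\|.
\end{equation}
In a complex $L_p$ space, $1\le p\le2$, one may replace $H$ by
$H^{1/p}$. Equality holds for $P_j(x)=x_j^{k_j}$ on $\ell_1^m$ and on
$\ell_p^m$, respectively.
\end{theorem}

For real scalars, sharp results are available when each $P_j$ is a
power of a linear form. In that case \eqref{1.1} follows from Ball's
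plank theorem, see \cite{Ba,RS1}. The constant $H^{1/2}$ for real
Hilbert spaces was obtained only in 2026: Mart\'{\i}nez and
Ortega-Moreno \cite{MO} settled the case of linear factors, and
arbitrary powers are covered in \cite{OG}, see also \cite{GOP}.

General real polynomials have been handled by passing to a
complexification of $X$. The estimates of Mu\~noz, Sarantopoulos and
Tonge \cite{MST} then give
\begin{equation} \label{1.2}
\prod_{j=1}^m\|P_j\|\le 2^{n-1}H\,\Big\|\prod_{j=1}^m P_j\Big\|
\end{equation}
in every real space, and the bound $2^{n/2}H^{1/2}$ in real Hilbert
spaces. Further estimates, which depend on the dimension, appear in
\cite{MNPP,CPR2}. To our knowledge, \eqref{1.2} is the best general
bound so far. The real case of the factor problem thus comes down to
the following question, as far as exponential growth is concerned.
What is the {\em smallest} $\gamma$ such that
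\begin{equation} \label{1.3}
\prod_{j=1}^m\|P_j\|\le \gamma^nH\,\Big\|\prod_{j=1}^m P_j\Big\|
\end{equation}
for all homogeneous polynomials on all real normed spaces? The results
quoted above place $\gamma$ between 1 and 2.

We answer this question with an idea from one complex variable. Given
points $c_j\in\C$ and weights $w_j>0$, Pritsker and Saff \cite{PS}
represent the weighted farthest-point distance function as a
potential,
\begin{equation} \label{1.4}
\log\max_{1\le j\le m} w_j|z-c_j|
=\int\log|z-t|\,d\sigma(t)+\log\max_{1\le j\le m} w_j,
\end{equation}
where $\sigma$ is a probability measure. The unweighted case is due to
Boyd \cite{Bo}. They use \eqref{1.4} in three steps. First, the values
of different factors at different points $c_j$ are all bounded by
integrals against the single measure $\sigma$, so that the bounds can
be added. Second, a domination principle leads back from the support
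of $\sigma$ to the set where the product is known to be small. Third,
sharpness is shown by splitting a Fekete polynomial, with each zero
assigned to the point $c_j$ farthest from it.

In our setting a zero becomes a linear form $f$ on $\R^m$, the points
$c_j$ become the basis vectors $e_j$, and the farthest-point function
becomes
\[
d(f):=\max_{1\le j\le m}|f(e_j)|.
\]
If $\tau$ is the Haar probability measure of the torus $\T^m$, then
\begin{equation} \label{1.5}
\log d(f)\le\int_{\T^m}\log|f|\,d\tau .
\end{equation}
This is enough for the first two steps. However, \eqref{1.5} is an
identity for all $f$ only when $m\le2$, and that is the obstacle to
the third step. We overcome it with a Vandermonde determinant in which
every factor involves at most two variables. Then \eqref{1.5} is an
equality for each factor, while the norm of the whole product is
governed by a weighted Fekete problem on the real line.

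\section{Main results} \label{sec2}

All spaces from now on are real. The upper bounds in this section
allow complex-valued polynomials, and the examples that prove
sharpness are real-valued.

\begin{theorem} \label{thm2.1}
If $P_1,\ldots,P_m$ are continuous homogeneous polynomials on a real
normed space, then
\begin{equation} \label{2.1}
\prod_{j=1}^m\|P_j\|\le \Big(\frac4\pi\Big)^{n}H\,
\Big\|\prod_{j=1}^m P_j\Big\|.
\end{equation}
The number $4/\pi$ is the smallest possible, even for the space
$\ell_1$ and for polynomials $P_j$ that are products of linear forms.
\end{theorem}

Raising an example to high powers shows that a smaller base also fails
when the right side is multiplied by a factor that is subexponential
in $n$ for each fixed $m$.

Theorem \ref{thm2.1} is the case $p=1$ of the next result. Recall that
$X$ has type $p$ with constant $T$ if
$\E\|\sum\varepsilon_jx_j\|^p\le T^p\sum\|x_j\|^p$ for all finite
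families $x_j\in X$, where the $\varepsilon_j$ are independent random
signs. Every space has type 1 with $T=1$. Define
\begin{equation} \label{2.2}
\gamma_p:=2\left(\frac1\pi\int_0^\pi|\cos\theta|^p\,d\theta\right)^{1/p},
\qquad\mbox{so that}\quad \gamma_1=\frac4\pi,\quad \gamma_2=\sqrt2 .
\end{equation}

\begin{theorem} \label{thm2.2}
Let $1\le p\le2$. If $X$ has type $p$ with constant $T$, then
\begin{equation} \label{2.3}
\prod_{j=1}^m\|P_j\|\le (T\gamma_p)^n H^{1/p}\,
\Big\|\prod_{j=1}^m P_j\Big\|
\end{equation}
for all continuous homogeneous polynomials on $X$. In particular,
\eqref{2.3} holds with $T=1$ in every real space $L_p(\mu)$. If this
space is infinite-dimensional, then $\gamma_p$ is the smallest
possible base.
\end{theorem}

Hence the base $\sqrt2$ that complexification gives in Hilbert spaces
is optimal. The agreement between real and complex constants found in
\cite{MO,OG} for powers of linear forms therefore fails for general
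polynomials by the largest exponential factor that was possible.

Neither homogeneity nor symmetry is needed if one accepts a larger
constant. We write $\|P\|_K:=\sup_K|P|$.

\begin{theorem} \label{thm2.3}
Let $K$ be a convex set in a real vector space, and let $P_j$ be
polynomials of degrees at most $k_j$ that are bounded on $K$. Then
\begin{equation} \label{2.4}
\prod_{j=1}^m\|P_j\|_K\le 2^nH\,\Big\|\prod_{j=1}^m P_j\Big\|_K .
\end{equation}
The number $2$ is the smallest possible, even for simplices.
\end{theorem}

We next fix the number of factors. Let $M(m)$ be the least $M$ such
that $\prod_{j=1}^m\|P_j\|\le M^n\|\prod_{j=1}^mP_j\|$ for homogeneous
polynomials of all degrees on all real normed spaces. Its complex
counterpart equals $m$ by Theorem \ref{thm1.1}. Here and below,
$\theta_1,\theta_2,\ldots$ are independent and uniformly distributed
on $[0,2\pi)$. Set
\[
B_m:=\exp\E\log\Big(2\sum_{j=1}^m|\cos\theta_j|\Big).
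\]
Jensen's inequality gives $B_m\le 4m/\pi$.

\begin{theorem} \label{thm2.4}
We have $M(m)\le B_m$ for all $m$, and $M(m)/m\to4/\pi$ as
$m\to\infty$. For two factors,
\[
M(2)=B_2=\exp\frac{7\zeta(3)}{\pi^2}\approx2.3456 .
\]
\end{theorem}

The linear polarization constant $L_d$ of real $\ell_1^d$ is the least
$L$ such that $\prod_{i=1}^n\|f_i\|\le L^n\|\prod_{i=1}^nf_i\|$ for
all $n$ and all linear forms $f_i$ on $\ell_1^d$. It is known to be of
order $d$ \cite{CPR3}. We obtain its asymptotics.

\begin{corollary} \label{cor2.5}
We have $L_d\le B_d$, and $L_d/d\to4/\pi$ as $d\to\infty$.
\end{corollary}

Sharpness in this paper always refers to the base of the exponential,
as it does in \cite{Bo,PS}. We do not find the best constant for each
individual choice of degrees, nor the value of $M(m)$ for a fixed
$m\ge3$.

\section{Polarization constants} \label{sec3}

A real homogeneous polynomial $P$ of degree $k$ on $X$ is the diagonal
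of a unique symmetric $k$-linear form $\check P$. Let $c(k,X)$ be the
least constant with $\|\check P\|\le c(k,X)\|P\|$ for all such $P$,
where $\|\check P\|$ is the supremum of $|\check P|$ over $k$-tuples
from the unit ball. The {\em polarization constant} of $X$ is
\[
c(X):=\limsup_{k\to\infty}c(k,X)^{1/k}.
\]
The classical bound $c(k,X)\le k^k/k!$ gives $c(X)\le e$, with
equality for $\ell_1$. Finite-dimensional spaces behave quite
differently. Dimant, Galicer and Rodr\'{\i}guez \cite{DGR} proved that
the constant is 1 for every finite-dimensional complex space, and that
this fails over the reals. In the real case they related $c(X)$ to
Bochnak's complexification, which yields $c(X)\le2$. We determine how
large $c(X)$ can be.

\begin{theorem} \label{thm3.1}
Every finite-dimensional real normed space satisfies $c(X)<4/\pi$, and
the supremum of $c(X)$ over all such spaces equals $4/\pi$.
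\end{theorem}

The supremum is approached along the spaces $\ell_1^d$, whose
constants can be found explicitly.

\begin{theorem} \label{thm3.2}
For real $\ell_1^d$, $d\ge1$, we have $c(\ell_1^d)=\beta_d$, where
\begin{equation} \label{3.1}
\beta_d:=\frac{1}{d\sin\frac{\pi}{2d}}\,
\exp\left(\frac d\pi\int_0^{\pi/d}\log\Big(2\cos\frac t2\Big)\,dt\right).
\end{equation}
\end{theorem}

The exponential in \eqref{3.1} is Boyd's constant \cite{Bo} for
products of $d$ polynomials on the unit disk. It appears here because
both extremal problems are solved by a regular polygon.

\medskip
\noindent{\bf Examples.} Formula \eqref{3.1} gives $\beta_1=1$,
$\beta_2\approx1.26687$ and $\beta_3\approx1.27210$, while
$4/\pi\approx1.27324$. Thus $\ell_1^3$ is already within $0.1\%$ of
the supremum in Theorem \ref{thm3.1}.

\section{Proofs} \label{sec4}

A polynomial on $\R^m$ is identified with its extension to $\C^m$. Our
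first lemma provides the common measure and the domination step.
Averaging over tori is standard in the complex factor problem, and
\eqref{4.2} is a form of the Poisson estimate for homogeneous
polynomials used in \cite{Bar,RS2}.

\begin{lemma} \label{lem4.1}
A homogeneous polynomial $Q$ on $\C^m$ satisfies
\begin{align}
\log|Q(e_j)|&\le\int_{\T^m}\log|Q|\,d\tau,\qquad j=1,\ldots,m,
\label{4.1}\\
\log|Q(z)|&\le\frac1{2\pi}\int_0^{2\pi}
\log\big|Q\big(2\re(e^{it}z)\big)\big|\,dt,\qquad z\in\C^m.
\label{4.2}
\end{align}
Consequently, if $Q=Q_1\cdots Q_m$ with homogeneous factors $Q_j$,
then
\begin{equation} \label{4.3}
\sum_{j=1}^m\log|Q_j(e_j)|\le
\E\log|Q(2\cos\theta_1,\ldots,2\cos\theta_m)|.
\end{equation}
\end{lemma}

\noindent{\it Proof.} We may assume that $Q(e_j)\ne0$ in \eqref{4.1}.
With the other variables fixed, $Q$ is a polynomial in $z_j$ with
leading coefficient $Q(e_j)$. Jensen's formula in $z_j$, followed by
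integration in the other variables, gives \eqref{4.1}.

For \eqref{4.2}, apply the sub-mean-value inequality at $\zeta=0$ to
$\log|Q(z+\zeta^2\bar z)|$. If $\zeta=e^{-it}$, then
$z+\zeta^2\bar z=\zeta\cdot2\re(e^{it}z)$, and the unimodular factor
$\zeta$ does not affect $|Q|$.

Adding the inequalities \eqref{4.1} for the factors $Q_j$ bounds the
left side of \eqref{4.3} by $\int\log|Q|\,d\tau$. Now insert
\eqref{4.2}, and use Fubini's theorem and the invariance of $\tau$
under $z\mapsto e^{it}z$. \db

For $y\in\R^N$, let $\Delta(y):=\prod_{a<b}|y_a-y_b|$. The next lemma
is the asymptotic solution of the Fekete problem for the weight
$e^{-|x|^p}$. The extremal measure is the Ullman distribution, as
shown by Mhaskar and Saff and by Rakhmanov, see \cite[Section
IV.5]{ST}. We include a proof in the normalization that we need.

\begin{lemma} \label{lem4.2}
For each $p\in[1,2]$ there is a sequence $\eta_N\to0$ such that
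\[
\Delta(y)^{1/\binom N2}\le(1+\eta_N)\,\frac{e^{-1/(2p)}}{\gamma_p}
\left(\frac2N\sum_{a=1}^N|y_a|^p\right)^{1/p},\qquad y\in\R^N .
\]
\end{lemma}

\noindent{\it Proof.} Write
$I(\mu,\nu):=\iint\log|z-w|\,d\mu(z)\,d\nu(w)$. Let $\omega_t$ be the
arcsine distribution on $[-t,t]$. Its potential equals $\log(t/2)$ on
$[-t,t]$, and $\log(t/2)+\arcosh(|x|/t)$ at the other real points $x$.
Define
\[
\mu:=\int_0^1\omega_t\,pt^{p-1}dt,\qquad
U(z):=\int\log|z-w|\,d\mu(w).
\]
Since $I(\omega_s,\omega_t)=\log(\max(s,t)/2)$, we have
\begin{equation} \label{4.4}
I(\mu,\mu)=-\log2-\frac1{2p},\qquad
\int|x|^p\,d\mu(x)=\frac12\Big(\frac{\gamma_p}2\Big)^p .
\end{equation}
The potential of $\omega_t$ is continuous and lies between $\log(t/2)$
and $\log(|z|+1)$, so $U$ is continuous by dominated convergence. It
is uniformly continuous in $\C$, because $U(z)-\log|z|\to0$ at
infinity. For real $x\ne0$, the substitution $t=|x|s$ gives
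\[
U(x)-U(0)=|x|^p\int_0^{\min(1,1/|x|)}\arcosh(1/s)\,ps^{p-1}ds .
\]
Hence there is $A>0$ such that $U(x)\le U(0)+A|x|^p$ on $\R$, with
equality on the support $[-1,1]$ of $\mu$.

Both sides of the asserted inequality are homogeneous of degree one.
We may therefore assume that the $y_a$ are distinct and that
$\frac1N\sum|y_a|^p=\int|x|^p\,d\mu$. Then
\begin{equation} \label{4.5}
\frac1N\sum_{a=1}^NU(y_a)\le U(0)+A\int|x|^p\,d\mu=I(\mu,\mu).
\end{equation}
Let $\lambda_a$ be the uniform probability measure on the circle
$|z-y_a|=1/N$, and put $\nu:=\frac1N\sum\lambda_a$. We have
$I(\lambda_a,\lambda_a)=-\log N$, and
$I(\lambda_a,\lambda_b)\ge\log|y_a-y_b|$ for $a\neq b$ by
subharmonicity. Moreover, $I(\nu-\mu,\nu-\mu)\le0$, since $\mu$ and
$\nu$ are compactly supported probability measures of finite energy
\cite[Lemma I.1.8]{ST}. Together with \eqref{4.5} and the uniform
continuity of $U$, this gives
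\[
\frac2{N^2}\log\Delta(y)-\frac{\log N}N\le I(\nu,\nu)
\le2\int U\,d\nu-I(\mu,\mu)\le I(\mu,\mu)+o(1),
\]
uniformly in $y$. The lemma follows from \eqref{4.4}. \db

We now construct the extremal polynomials. Fix $p\in[1,2]$ and
$m\ge2$, and let $t_l:=(l/m)^{1/p}$. Consider the $N=m^2$ linear forms
\[
y_{j,l}(x):=t_lx_j,\qquad 1\le j,l\le m,
\]
arranged in any order. Let $V$ be their Vandermonde determinant, that
is, the product of their $n=\binom N2$ pairwise differences. Assign
each difference $f$ to one index $j$ for which $|f(e_j)|=d(f)$, and
let $V_j$ be the product of the differences assigned to $j$. Then
$V=V_1\cdots V_m$. No $V_j$ is constant, since $V_j$ receives the
factor $y_{j,2}-y_{j,1}$ up to sign.

\begin{lemma} \label{lem4.3}
As $m\to\infty$, we have
\begin{align}
\prod_{j=1}^m|V_j(e_j)|^{1/n}&\ge(1-o(1))\,e^{-1/(2p)}, \label{4.6}\\
\|V\|_{\ell_p^m}^{1/n}&\le(1+o(1))\,
\frac{e^{-1/(2p)}}{\gamma_p\,m^{1/p}} . \label{4.7}
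\end{align}
If $p=1$ and $S:=\{x\in\R^m:x_j\ge0,\ \sum x_j=1\}$, then also
\begin{equation} \label{4.8}
\|V\|_S^{1/n}\le(1+o(1))\,\frac{e^{-1/2}}{2m}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} By construction, $\prod_j|V_j(e_j)|=\prod_fd(f)$.
For each pair $i<j$, the differences $f=t_lx_j-t_{l'}x_i$ occur with
all $m^2$ choices of $(l,l')$, and $d(f)=\max(t_l,t_{l'})$. The mean
of $\log d(f)$ over these differences is
\[
\frac1{pm^2}\sum_{l,l'=1}^m\log\frac{\max(l,l')}m
\ge\frac1p\int_0^1\!\!\int_0^1\log\max(s,s')\,ds\,ds'=-\frac1{2p}.
\]
The remaining differences have the form $(t_l-t_{l'})x_j$. They make
up the fraction $1/(m+1)$ of all factors, and they satisfy
$d(f)\ge1/(pm)$. Hence
\[
\frac1n\sum_f\log d(f)\ge-\frac1{2p}-\frac{\log(pm)}{m+1},
\]
which proves \eqref{4.6}.

Since $\sum_lt_l^p=(m+1)/2$, we have
\[
\frac2N\sum_{j,l}|y_{j,l}(x)|^p=\frac{m+1}{m^2}\,\|x\|_p^p ,
\]
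and \eqref{4.7} follows from Lemma \ref{lem4.2}.

Finally, let $p=1$ and $x\in S$. Write the nonnegative numbers
$y_{j,l}(x)$ as $u_1^2,\ldots,u_N^2$, so that
$\frac2N\sum u_a^2=(m+1)/m^2$. Averaging over independent random signs
gives
\[
\log|V(x)|=\sum_{a<b}\log|u_a^2-u_b^2|
=2\,\E\log\Delta(\varepsilon_1u_1,\ldots,\varepsilon_Nu_N).
\]
Apply Lemma \ref{lem4.2} with the exponent 2 to each choice of signs.
Since $\gamma_2^2=2$, we obtain \eqref{4.8}. \db

\noindent{\it Proofs of Theorems \ref{thm2.1} and \ref{thm2.2}.} Let
$P:=P_1\cdots P_m$, and take any unit vectors $x_1,\ldots,x_m\in X$.
Set $r_j:=(k_j/n)^{1/p}$, and define
\[
Q_j(y):=P_j\Big(\sum_{i=1}^m r_iy_ix_i\Big),\qquad y\in\R^m .
\]
Then $Q_j(e_j)=r_j^{k_j}P_j(x_j)$ and $\prod_j r_j^{k_j}=H^{-1/p}$.
The random vector $Y:=2\sum_i r_i\cos\theta_i\,x_i$ keeps its
distribution when its terms are multiplied by independent signs.
Therefore
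\[
\E\|Y\|^p\le T^p\sum_{i=1}^m r_i^p\,\E|2\cos\theta_i|^p=(T\gamma_p)^p .
\]
By \eqref{4.3} and the concavity of the logarithm,
\begin{align*}
\sum_{j=1}^m\log|P_j(x_j)|-\frac1p\log H
&\le\E\log|P(Y)|\le\log\|P\|+\frac np\log\E\|Y\|^p\\
&\le\log\|P\|+n\log(T\gamma_p).
\end{align*}
Taking the supremum over the $x_j$ proves \eqref{2.3}, and \eqref{2.1}
is the case $p=T=1$. The space $L_p(\mu)$ has type $p$ with $T=1$, as
one sees by integrating the scalar inequality
$\E|\sum\varepsilon_ja_j|^p\le(\sum a_j^2)^{p/2}\le\sum|a_j|^p$.

On $\ell_p^m$ we have $\|V_j\|\ge|V_j(e_j)|$. Thus \eqref{4.6} and
\eqref{4.7} give
\begin{equation} \label{4.9}
\left(\frac{\prod_j\|V_j\|}{\|V\|}\right)^{1/n}
\ge(\gamma_p-o(1))\,m^{1/p}.
\end{equation}
Since $H^{1/(pn)}\le m^{1/p}$, no base smaller than $\gamma_p$ works
for all the spaces $\ell_p^m$. If $L_p(\mu)$ is infinite-dimensional,
then there are disjoint sets $A_1,\ldots,A_m$ of finite positive
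measure for every $m$. The linear map
\[
g\mapsto\Big(\mu(A_j)^{1/p-1}\int_{A_j}g\,d\mu\Big)_{j=1}^m
\]
takes the unit ball of $L_p(\mu)$ onto that of $\ell_p^m$. Composition
with this map preserves the norms of polynomials, so \eqref{4.9}
transfers to $L_p(\mu)$, and in particular to $\ell_1$ when $p=1$. \db

\noindent{\it Proof of Theorem \ref{thm2.3}.} Take any
$x_1,\ldots,x_m\in K$, and let $r_j:=k_j/n$ and
$s(y):=\sum_ir_iy_i^2$. The function
\[
Q_j(y):=s(y)^{k_j}\,P_j\Big(\frac1{s(y)}\sum_{i=1}^mr_iy_i^2x_i\Big)
\]
is a homogeneous polynomial in $y$, and
$Q_j(e_j)=r_j^{k_j}P_j(x_j)$. For real $y\ne0$ the argument of $P_j$
lies in $K$, so that
$|\prod_jQ_j(y)|\le s(y)^n\|\prod_jP_j\|_K$. We also have
$\E\,s(2\cos\theta_1,\ldots,2\cos\theta_m)=2$. Now \eqref{4.3} and the
concavity of the logarithm give \eqref{2.4}.

The simplex $S$ contains the points $e_j$. For $p=1$, the estimates
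\eqref{4.6} and \eqref{4.8} show that
$(\prod_j\|V_j\|_S/\|V\|_S)^{1/n}\ge(2-o(1))\,m$. As $H^{1/n}\le m$,
the base 2 is optimal. \db

The remaining lower bounds use random linear forms. Let
$\xi=(\xi_1,\ldots,\xi_d)$ have independent standard Cauchy
coordinates. For real $x$, the variable $\langle\xi,x\rangle$ is
distributed as $\|x\|_1\xi_1$, and $\E\log|\xi_1|=0$. Hence
\begin{equation} \label{4.10}
\E\log|\langle\xi,x\rangle|=\log\|x\|_1,\qquad x\in\R^d,
\end{equation}
which is the well-known embedding of $\ell_1^d$ in $L_0$ \cite{KKYY}.
Take independent copies $\xi^{(1)},\xi^{(2)},\ldots$ of $\xi$, and put
$F_k(x):=\prod_{i=1}^k\langle\xi^{(i)},x\rangle$. Random products of
this kind are also used in \cite{CPR3}.

\begin{lemma} \label{lem4.4}
Almost surely, $\limsup_{k\to\infty}\|F_k\|_{\ell_1^d}^{1/k}\le1$.
\end{lemma}

\noindent{\it Proof.} Let $\lambda$ be the law of $\xi/\|\xi\|_\infty$,
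and let $\lambda_k$ be the empirical measure of its first $k$ copies.
Almost surely, $\lambda_k\to\lambda$ in the weak* sense, and
\[
\frac1k\sum_{i=1}^k\log\|\xi^{(i)}\|_\infty\to
\ell:=\E\log\|\xi\|_\infty\in\R .
\]
Fix such an outcome, and let $|F_k|$ attain its norm at the unit
vector $x^{(k)}$. Pass to a subsequence along which the upper limit in
the lemma is attained and $x^{(k)}\to x$. For every $R>0$,
\[
\limsup_{k\to\infty}\int\log|\langle a,x^{(k)}\rangle|\,d\lambda_k(a)
\le\int\max(\log|\langle a,x\rangle|,-R)\,d\lambda(a),
\]
because the truncated logarithm is jointly continuous on a compact
set. As $R\to\infty$, the right side tends to $-\ell$ by \eqref{4.10}.
Adding $\ell$ completes the proof. \db

\noindent{\it Proof of Theorem \ref{thm2.4}.} Repeat the proof of
\eqref{2.3} with all $r_j=1$. The triangle inequality gives
$\|Y\|\le2\sum|\cos\theta_j|$, and hence
\begin{equation} \label{4.11}
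\prod_{j=1}^m|P_j(x_j)|\le B_m^n\,\Big\|\prod_{j=1}^mP_j\Big\|
\end{equation}
for all unit vectors $x_j$. Thus $M(m)\le B_m\le4m/\pi$, while
\eqref{4.9} with $p=1$ gives $M(m)\ge(4/\pi-o(1))\,m$.

Let $m=d=2$. Split $F_k=P_1P_2$ by assigning each form $\xi^{(i)}$ to
the index of its larger coordinate in absolute value. Then
$|P_1(e_1)P_2(e_2)|=\prod_i\|\xi^{(i)}\|_\infty$. The strong law of
large numbers and Lemma \ref{lem4.4} give
\[
\log M(2)\ge\E\log\max(|\xi_1|,|\xi_2|).
\]
For real $a_1,a_2$, we have the identity
\[
\log\max(|a_1|,|a_2|)=\E\log|2a_1\cos\theta_1+2a_2\cos\theta_2|,
\]
obtained by integrating first in the angle with the larger
coefficient. Substitute $a=\xi$, and apply Fubini's theorem and
\eqref{4.10}. This shows that $\E\log\max(|\xi_1|,|\xi_2|)=\log B_2$,
so $M(2)=B_2$. Finally, $|\xi_2/\xi_1|$ has the density
$\frac4{\pi^2}\frac{\log t}{t^2-1}$ on $(0,\infty)$. Since
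$\E\log|\xi_1|=0$,
\[
\log B_2=\frac4{\pi^2}\int_1^\infty\frac{\log^2t}{t^2-1}\,dt
=\frac8{\pi^2}\sum_{j=0}^\infty\frac1{(2j+1)^3}
=\frac{7\zeta(3)}{\pi^2}.
\]
\db

\noindent{\it Proof of Corollary \ref{cor2.5}.} A linear form on
$\ell_1^d$ has norm $\max_j|f(e_j)|$. Group the forms $f_i$ into
products $P_1,\ldots,P_d$ according to an index at which this maximum
is attained, with an empty product equal to 1. Then
$\prod_i\|f_i\|=\prod_j|P_j(e_j)|$. Inequality \eqref{4.11}, whose
proof allows constant factors, gives $L_d\le B_d$. The linear factors
of $V$, with $p=1$ and $m=d$, give $L_d\ge(4/\pi-o(1))\,d$ by
\eqref{4.6} and \eqref{4.7}. \db

For $z\in\C^d$, define
\[
\Psi(z):=\exp\left(\frac1{2\pi}\int_0^{2\pi}
\log\|2\re(e^{it}z)\|_1\,dt\right).
\]

\begin{lemma} \label{lem4.5}
We have $\max\{\Psi(z):z\in\C^d,\ \|z\|_1=1\}=\beta_d$. Moreover,
$\beta_d<4/\pi$ for every $d$, and $\beta_d\to4/\pi$ as $d\to\infty$.
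\end{lemma}

\noindent{\it Proof.} If $\|z\|_1=1$, then
$h(t):=\sum_j|\re(e^{it}z_j)|$ has period $\pi$ and mean value
$2/\pi$. The zeros of its nontrivial terms divide a period into at
most $d$ intervals. Denote their lengths by $2u_1,\ldots,2u_d$, where
we allow $u_j=0$, so that $\sum u_j=\pi/2$.

On an interval $J$ with midpoint $t_0$ and length $2u>0$, we have
$h(t_0+s)=a\cos s+b\sin s$. The mean value of $h$ on $J$ is
$h_J=a\sin u/u$, and $h(t_0+s)h(t_0-s)\le a^2\cos^2s$. Therefore
\[
\int_J\log h\,dt\le2u\log h_J+2\psi(u),\qquad
\psi(u):=\int_0^u\log\cos s\,ds+u\log\frac u{\sin u}.
\]
We find that $\psi'(u)=\log v+1-v$, where $v=u\cot u$ decreases from 1
to 0 on $(0,\pi/2)$. Thus $\psi'$ is negative and decreasing, so
$\psi$ is concave on $[0,\pi/2]$, with $\psi(0)=0$ and $\psi(u)<0$ for
$u>0$. Summing over the intervals, and using the concavity of the
logarithm and of $\psi$, we obtain
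\[
\log\Psi(z)=\log2+\frac1\pi\int_0^\pi\log h\,dt
\le\log\frac4\pi+\frac{2d}\pi\,\psi\Big(\frac\pi{2d}\Big)=\log\beta_d .
\]
Equality holds for $z_j=e^{i\pi j/d}/d$. Indeed, the function $h$ then
has period $\pi/d$ and is symmetric about the midpoint of each
interval. The last two assertions follow from $\psi(u)<0$ and
$\psi(u)/u\to0$ as $u\to0$. \db

\noindent{\it Proofs of Theorems \ref{thm3.1} and \ref{thm3.2}.} Let
$\dim X=d$ and $0<\epsilon<1$. As in \cite{DGR}, we first reduce the
problem to finitely many vectors. Choose unit vectors $x_1,\ldots,x_s$
whose absolutely convex hull contains the ball of radius $1-\epsilon$.
If $P$ is homogeneous of degree $k$, then multilinearity gives
\begin{equation} \label{4.12}
\|\check P\|\le(1-\epsilon)^{-k}\max_{|\alpha|=k}|\check P(x^\alpha)|,
\end{equation}
where $x^\alpha$ lists each $x_j$ exactly $\alpha_j$ times. Put
$Q(y):=P(\sum y_jx_j)$. We have $|Q(y)|\le\|P\|\,\|y\|_1^k$ for real
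$y$, so \eqref{4.2} yields
\begin{equation} \label{4.13}
|Q(z)|\le\Psi(z)^k\,\|P\|,\qquad z\in\C^s .
\end{equation}
The value $Q(z)$ depends only on the point $\sum z_jx_j$ of the real
$2d$-dimensional space $X+iX$. When $\|z\|_1=1$, this point is a
convex combination of unimodular multiples of the $x_j$. By
Carath\'eodory's theorem, we may replace $z$ by a vector of the same
norm with at most $2d+1$ nonzero coordinates. Hence Lemma \ref{lem4.5}
gives
\begin{equation} \label{4.14}
|Q(z)|\le\beta_{2d+1}^k\,\|P\|,\qquad \|z\|_1=1 .
\end{equation}

The coefficient of $z^\alpha$ in $Q$ is
$\frac{k!}{\alpha!}\check P(x^\alpha)$. Following Harris \cite{Ha}, we
estimate it by Cauchy's inequality on the torus $|z_j|=\alpha_j/k$.
With the convention $0^0=1$, this gives
\[
\frac{k!}{\alpha!}\prod_{j=1}^s\Big(\frac{\alpha_j}k\Big)^{\alpha_j}
\cdot|\check P(x^\alpha)|\le\beta_{2d+1}^k\,\|P\| .
\]
The first factor is the probability of the most likely outcome of a
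multinomial distribution with at most $(k+1)^s$ outcomes. It is
therefore at least $(k+1)^{-s}$. In view of \eqref{4.12},
\[
c(k,X)\le(1-\epsilon)^{-k}(k+1)^s\beta_{2d+1}^k .
\]
Letting $k\to\infty$ and then $\epsilon\to0$, we conclude that
$c(X)\le\beta_{2d+1}<4/\pi$.

For $X=\ell_1^d$, take $s=d$, $x_j=e_j$ and $\epsilon=0$. Then
\eqref{4.13} gives \eqref{4.14} with $\beta_d$ in place of
$\beta_{2d+1}$, and the same argument shows that
$c(\ell_1^d)\le\beta_d$.

To prove the opposite inequality, choose $z\in\C^d$ with $\|z\|_1=1$
and $\Psi(z)=\beta_d$. Every real vector $a$ satisfies
\[
\log|\langle a,z\rangle|=\frac1{2\pi}\int_0^{2\pi}
\log|\langle a,2\re(e^{it}z)\rangle|\,dt ,
\]
because $\log|2\cos t|$ has mean value zero. Substituting $a=\xi$, and
using Fubini's theorem and \eqref{4.10}, we obtain
$\E\log|\langle\xi,z\rangle|=\log\beta_d$. Hence
$|F_k(z)|^{1/k}\to\beta_d$ almost surely. On the other hand,
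\[
|F_k(z)|\le\sum_{i_1,\ldots,i_k}|z_{i_1}\cdots z_{i_k}|\,
|\check F_k(e_{i_1},\ldots,e_{i_k})|\le\|\check F_k\| .
\]
Lemma \ref{lem4.4} now gives $c(\ell_1^d)\ge\beta_d$, which proves
Theorem \ref{thm3.2}. Since $\beta_d\to4/\pi$, Theorem \ref{thm3.1}
follows as well. \db

\end{document}
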